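# Boson Stars without Asymptotic Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the boson star equation in three dimensions with an attractive Yukawa potential of large screening length. We prove that it has global solutions, with small and regular initial data, for which the distribution of the average velocity $x/t$ has no limit. Up to a free wave and an error $O(1/t)$, such a solution is one solitary wave whose centre runs along a spiral of logarithmic type. Soliton resolution with fixed profiles or velocities therefore fails, and it still fails after any small radial perturbation of the potential. The main ingredient is a travelling wave with zero momentum and non-zero velocity.

## 1. Introduction

The subject of this paper is the long-time motion of solutions of the boson star equation
$$
i\partial_t\psi=(\langle\nabla\rangle+w*|\psi|^2)\psi,\qquad x\in\mathbb R^3, \tag{1.1}
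$$
where $\langle\nabla\rangle=\sqrt{1-\Delta}$ and $w$ is the screened Newtonian, or Yukawa, potential
$$
w(x)=-c_w\,\frac{e^{-a|x|}}{|x|},\qquad a,c_w>0. \tag{1.2}
$$
Write $\omega=\langle\nabla\rangle$, $D=-i\nabla$ and $(f,g)=\operatorname{Re}\int\bar fg$. The flow conserves the mass, the energy and the momentum,
$$
M(\psi)=\tfrac12(\psi,\psi),\qquad E(\psi)=\tfrac12(\omega\psi,\psi)+\tfrac14\int(w*|\psi|^2)|\psi|^2,\qquad P(\psi)=\tfrac12(D\psi,\psi).
$$

Equations of this form are mean-field limits of pseudo-relativistic bosons [ES]. Data in $H^s$, $s\ge\frac12$, give global solutions when $c_wM(\psi_0)$ is below a universal constant [L1]. Travelling waves were constructed for $a=0$ in [FJL], and small data scattering for $a>0$ was proved in [HT].

Breteaux, Faupin and Grasselli [BFG] studied the speed of propagation. They showed that, up to exponentially small tails, no solution moves faster than light. For short-range potentials and small localized data, they also showed that the average velocity $x/t$ approaches the instantaneous velocity $D/\omega$, and deduced a minimal velocity estimate. Many-body versions are in [BDFGL]. The results on $x/t$ in both papers concern solutions that disperse completely, so that no star remains.

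We ask what survives when a star is present. Define the velocity distribution $\nu_t$ by
$$
\int F\,d\nu_t=\int F(x/t)\,|\psi_t(x)|^2\,dx,\qquad F\in C_c(\mathbb R^3).
$$
The most basic propagation property is that $\nu_t$ converges weakly. For $N$-body Schrödinger operators this is the existence of the asymptotic velocity, a key step towards asymptotic completeness [De]. For (1.1) it would follow from soliton resolution in its usual form,
$$
\psi_t=\sum_{j=1}^n e^{i\gamma_j(t)}\Phi_j(\cdot-x_j(t))+e^{-it\omega}\psi_++o_{L^2}(1), \tag{1.3}
$$
where the $\Phi_j$ are fixed travelling waves, $|x_i-x_j|\to\infty$ for $i\neq j$, and $x_j(t)/t$ converges (see [T] for a discussion). We prove that both properties fail for (1.1)–(1.2), for every sufficiently small $a>0$.

The cause is that (1.1) is neither Galilean nor Lorentz invariant, so momentum does not determine velocity. We construct a travelling wave with
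$$
P=0,\qquad v\ne0 .
$$
Its rotated copies have the same mass, energy and momentum, but move in different directions. It can therefore be turned at arbitrarily small cost, and a free wave of arbitrarily small norm can keep it turning forever.

The travelling wave is a molecule of four ground states carrying two loops of current. At rest, the currents carry a non-zero momentum, which is a form of the hidden momentum of Shockley and James [SJ]. A slow translation cancels it.

Counterexamples to fixed-profile resolution were recently found for energy-critical wave equations by Chen, Holmer and Shen [CHS]; see also [X1] for the energy-critical Schrödinger equation and [X2] for a failure of strong resolution for critical gKdV. In [CHS] the core changes its shape within a family of stationary solutions. Here the macroscopic velocity itself has no limit, for a short-range equation with small data in $H^s$. We know of no earlier result of this kind for (1.1).

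Several of our tools are known. Multi-bump solutions on balanced networks appear in [AMPW]. We obtain the ground state from a non-relativistic limit, as in [L2]. The explicit Yukawa ground state, the factorization of its linearization and the comparison argument used in Section 3 have non-relativistic counterparts in [LZ]. Backward integration with a topological argument for unstable modes follows [CMM]. The idea that slowly decaying tails can drive modulation parameters forever appears in [GNT, MMR].

The main results are stated in Section 2, and Section 3 collects the properties of the ground state. The travelling wave is constructed in Section 4 and its linearization is analysed in Section 5. The turning solutions are constructed in Section 6.

## 2. Main results

Let $\mathsf R_\theta$ be the rotation of angle $\theta$ about the $x_3$-axis. For $X$ in the plane $\{x_3=0\}$ and $\theta,\gamma\in\mathbb R$, set
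$$
T_{(X,\theta,\gamma)}f(x)=e^{-i\gamma}f\big(\mathsf R_{-\theta}(x-X)\big).
$$

### 2.1. Travelling waves with zero momentum

**Theorem 2.1 (Motion without momentum).** *There is $a_0>0$ such that, for all $0<a<a_0$ and $c_w>0$, Eq. (1.1) has a solution $e^{-i\mu t}\Phi(x-vte_1)$, with $\Phi\neq0$ smooth and exponentially decaying, such that*
$$
P(\Phi)=0,\qquad 0<|v|<\tfrac1{200},\qquad c_w\|\Phi\|_{H^s}^2\le C_s\,a\quad(s\ge0).
$$

For the non-relativistic Hartree equation the momentum of a travelling wave is proportional to its velocity, so no such solution exists.

### 2.2. Solutions without asymptotic velocity

From now on $\Phi$ is the wave constructed in the proof of Theorem 2.1.

**Theorem 2.2 (Spiralling solutions).** *Let $0<a<a_0$ and $s\ge\frac12$. For every sufficiently small $\Omega>0$ there are a solution $\psi\in C(\mathbb R,H^s)$ of (1.1), a function $\psi_+\in H^\infty$ and Lipschitz functions $X,\theta,\gamma$ such that, for almost every large $t$,*
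$$
\big\|\psi_t-T_{(X(t),\theta(t),\gamma(t))}\Phi-e^{-it\omega}\psi_+\big\|_{H^s}\le \frac Ct, \tag{2.1}
$$
$$
\dot X=v(\cos\theta,\sin\theta,0)+O(1/t),\qquad \frac{\Omega}{2t}\le\dot\theta\le\frac\Omega t. \tag{2.2}
$$
*Moreover $\|\psi_0-\Phi\|_{H^s}\le C\Omega^{1/2}$, and $\langle x\rangle^\sigma\psi_0\in L^2$ for all $\sigma<1$.*

**Corollary 2.3 (No asymptotic velocity, no resolution).** *For these solutions,*
$$
\limsup_{t\to\infty}\big|X(t)/t-v(\cos\theta(t),\sin\theta(t),0)\big|\le\Omega|v|,
$$
*so $X(t)/t$ winds around the origin infinitely often. The measures $\nu_t$ have no weak limit. No decomposition (1.3) holds, even if the requirement that $x_j(t)/t$ converge is dropped.*

### 2.3. Perturbations of the potential

Soliton resolution is often expected only for generic nonlinearities. That restriction does not remove the obstruction.

**Proposition 2.4 (Persistence).** *Let $0<a<a_0$. Theorems 2.1 and 2.2 and Corollary 2.3 remain true with $w$ replaced by $w+w'$, for every real radial $w'$ such that $\sup_x e^{2a|x|}|w'(x)|$ is small enough.*

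**Remark 2.5.**

1. The data are small in $H^s$, but they do not satisfy the hypotheses of the scattering theorems in [BFG], which require stronger localization.
2. The solutions are special, and we make no claim about generic data. By (2.1), they do resolve if the profile and the velocity are allowed to depend on time.
3. The proof does not cover the unscreened case $a=0$.

To prove Theorem 2.2 we send a wave packet of amplitude $\varepsilon/t_j$ past the star at each time $t_j=2^j$. The packets leave it with a transverse momentum of order $\varepsilon^2/t^2$. Because $v\ne0$, this momentum exerts a torque, which produces a spin of order $\varepsilon^2/t$. Hence $\dot\theta$ is of order $\varepsilon^2/t$, which is not integrable.

## 3. Preliminaries

### 3.1. Notation and exponential weights

Let $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$ and $\mu_0=\sqrt{1-a^2}$. Multiplying $\psi$ by a constant, we may assume that
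$$
w=-Y,\qquad Y=2\mu_0G_a .
$$
Profiles of travelling waves are the critical points of $S_{\mu,v}=E-\mu M-vP_1$, which is a smooth functional on $H^{1/2}$. We always write $\mu=\sqrt{1-\kappa^2}$, with $\kappa$ close to $a$.

The functional $S_{\mu,v}$ is invariant under
$$
\Sigma f(x)=f(x_1,-x_2,x_3),\qquad \Sigma'f(x)=\overline{f(-x_1,x_2,x_3)}.
$$
The *parity* $(\pm,\pm)$ of a function is its pair of signs under $(\Sigma,\Sigma')$. From Section 4 on, all functions are even in $x_3$. Orthogonality refers to the real inner product $(\cdot,\cdot)$.

Let $\mathcal X_\nu$ be the space with norm $\sup_{|y|\le\nu}\|e^{y\cdot x}f\|_{H^2}$. Its elements are $O(e^{-\nu|x|})$. A Fourier multiplier that is holomorphic and bounded on the tube $|\operatorname{Im}\xi|\le\nu$ is bounded on $\mathcal X_\nu$.

We have the identity
$$
(\omega-\mu)^{-1}f=2\mu\,G_\kappa*f+(\omega+\mu)^{-1}f. \tag{3.1}
$$
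Put $c_\kappa(f)=\int e^{\kappa x_1}f$. If $f\in\mathcal X_{1.8a}$ is radial, the mean value property for $-\Delta+\kappa^2$ and (3.1) give, as $|x|\to\infty$,
$$
G_\kappa*f=c_\kappa(f)G_\kappa+O(e^{-1.7a|x|}),\qquad
(\omega-\mu)^{-1}f=2\mu c_\kappa(f)G_\kappa+O(e^{-1.7a|x|}). \tag{3.2}
$$

### 3.2. The ground state

Let $R$ be the positive radial solution of $-\Delta R+R=R^2$ in $\mathbb R^3$. The operator $-\Delta+1-2R$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by the $\partial_jR$ [W, K, CGNT]. Integration, the Pohozaev identity and scaling give
$$
\int R=\int R^2=\tfrac12\int R^3,\qquad \big(R,(-\Delta+1-2R)^{-1}R\big)=-\tfrac14\|R\|_2^2. \tag{3.3}
$$

For a real solution $Q$ of $(\omega-\mu)Q=(Y*Q^2)Q$, set
$$
U=Y*Q^2,\quad F=UQ,\quad L_-=\omega-\mu-U,\quad L_+f=L_-f-2Q\,Y*(Qf).
$$

**Proposition 3.1.** *For small $a$ there is a smooth family $Q_{\mu,v}\in\mathcal X_{0.99a}$ of critical points of $S_{\mu,v}$, defined near $(\mu_0,0)$. They are axially symmetric about the $x_1$-axis and $\Sigma'$-invariant, and all their derivatives lie in $\mathcal X_{0.99a}$. The function $Q=Q_{\mu,0}$ is positive and radial, and has the following properties.*

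*(i) $L_-\ge0$ with kernel $\mathbb RQ$. The operator $L_+$ has one negative eigenvalue, and its kernel is spanned by the $\partial_jQ$.*

*(ii) The numbers $m=(\partial_1Q,L_-^{-1}\partial_1Q)$ and $n=(Q,L_+^{-1}Q)$ satisfy $m>0>n$. The ratio $\beta=m/(|n|\kappa^2)$ satisfies $3<\beta(\mu_0)<12$ and $|\beta(\mu)-\beta(\mu_0)|\le C|\kappa-a|/a$, with $C$ independent of $a$.*

*(iii) At $\mu=\mu_0$, the ratio $\varrho=c_a(Q^2)^2/c_a(F)^2$ satisfies $\varrho>1$, and $\varrho\to1$ as $a\to0$.*

*(iv) $\partial_vQ_{\mu,v}|_{v=0}=i(\mu x_1Q+h)$, where $L_-h=-\partial_1\omega^{-1}F$. Moreover $Uh=-\partial_1F_1$ with $F_1\in\mathcal X_{1.8a}$ radial, and*
$$
\ell:=2c_\kappa(F_1)/c_\kappa(F)+1/\mu>0 .
$$

**Proof.** Write $Q=\frac{a^2}2\tilde Q(ax)$, $k=\kappa/a$ and $B=(1-\Delta)^{-1}$. The equation becomes
$$
\tilde Q=\mu_0B_{a,k}\big((B\tilde Q^2)\tilde Q\big),\qquad B_{a,k}=\tfrac12\big(\sqrt{1-a^2\Delta}+\mu\big)(k^2-\Delta)^{-1}.
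$$
The operator $B_{a,k}$ and its $k$-derivatives are norm continuous on $L^2$ and on $\mathcal X_{0.99}$, up to $a=0$. At $(a,k)=(0,1)$ a solution is $\tilde Q=R$. With $\mathcal K=BR$, the linearization there is
$$
1-\mathcal K-2\mathcal K^2=(1-2\mathcal K)(1+\mathcal K). \tag{3.4}
$$
This is a compact perturbation of the identity and is injective on radial functions. The implicit function theorem gives $\tilde Q$, smooth in $k$ uniformly in $a$.

(i) On $L^2(R\,dx)$ the operator $\mathcal K$ is positive and compact. Its top eigenvalue is $1$, with eigenfunction $R$. The others are at most $\frac12$, with equality only on the span of the $\partial_jR$. The Birman–Schwinger operators of $L_-$ and $L_+$ converge in norm to symmetric forms of $\mathcal K$ and $\mathcal K+2\mathcal K^2$. Since $L_-Q=0$ and $L_+\partial_jQ=0$, (i) follows, and $Q>0$ by the Perron–Frobenius theorem.

By (i), the Hessian has no kernel among axially symmetric $\Sigma'$-invariant functions. The implicit function theorem, at fixed $a$, then gives $Q_{\mu,v}$. The bounds on derivatives follow by iterating the equation.

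(iv) Differentiating in $v$ gives $\partial_vQ=iV_1$, where $V_j=-L_-^{-1}\partial_jQ$. Since $L_-(x_1Q)=-\partial_1\omega^{-1}Q$, the function $h=V_1-\mu x_1Q$ solves the stated equation. It is $x_1$ times a radial function, which defines $F_1$.

Now $(-\Delta+1-R)\partial_1R=\frac12\partial_1R^2$. Hence, after rescaling, $h+2\partial_1Q\to0$ and $F_1-F\to0$ in the weighted spaces as $(a,k)\to(0,1)$. Thus $\ell\to3$.

(ii) We have $m=\frac\mu2\|Q\|_2^2-(\partial_1Q,h)$, so $m/\|Q\|_2^2\to\frac12$. The inverse of (3.4) is $\frac23(1-2\mathcal K)^{-1}+\frac13(1+\mathcal K)^{-1}$. By (3.3),
$$
\frac{a^2n}{\|Q\|_2^2}\to-\frac{1-2\tau}3,\qquad
\tau=\frac{\big(1,\mathcal K(1+\mathcal K)^{-1}1\big)_{L^2(R\,dx)}}{\|R\|_2^2}.
$$
By (3.3) again, the constant function $1$ has squared norm $\|R\|_2^2$ in $L^2(R\,dx)$, and exactly half of it lies along $R$. Therefore $\frac14<\tau\le\frac14+\frac16$, and
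$$
\beta(\mu_0)\to\frac3{2(1-2\tau)}\in(3,9].
$$
The Lipschitz bound follows from the uniform smoothness in $k$.

(iii) The limit is clear. For the strict inequality, let $W=Y*(Q^2-F)$ and $b=(\omega+\mu_0)^{-1}F>0$. By (3.1), $W=U-Q+b$, and hence
$$
(-\Delta+a^2+2\mu_0Q)W=2\mu_0Qb>0 .
$$
So $W>0$. Since $Q$ decays exponentially, the homogeneous equation has a radial solution asymptotic to $G_a$ at infinity. The maximum principle gives $W\ge cG_a$ for large $|x|$, with $c>0$. By (3.2), $c_a(Q^2)>c_a(F)>0$. ∎

## 4. Travelling waves with zero momentum

In this section we prove Theorem 2.1. We fix a small $a$, take a large length $r$, and put $\rho=e^{-ar}$. Constants may depend on $a$, except those in the symbol $O_*$.

### 4.1. The reduced action

A configuration is $q=(X_j,\theta_j)_{1\le j\le4}$, where $\theta_j\in\mathbb R/2\pi\mathbb Z$ and the $X_j$ lie in the plane $\{x_3=0\}$, within distance $10/a$ of
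$$
(-r/2,0),\quad(r/2,0),\quad(0,\sqrt3r/2),\quad(0,-\sqrt3r/2).
$$
The five short edges are called *bonds*. We orient them as $1\to2$, $2\to3\to1$ and $2\to4\to1$. Put
$$
Q_j=e^{i\theta_j+i\mu vX_j\cdot e_1}Q_{\mu,v}(\cdot-X_j),\qquad U_j=Y*|Q_j|^2,\qquad W_q=\sum_jQ_j .
$$
Let $\mathcal K_q$ be the span of the twelve functions $iQ_j,\partial_1Q_j,\partial_2Q_j$. Let $\mathcal N_q$ be the 24-dimensional space obtained by adding $\partial_\mu Q,iV_1,iV_2$, placed at each site with the phase of that site.

**Lemma 4.1.** *Let $r$ be large, $(\mu,v)$ close to $(\mu_0,0)$, and $u$ close to $W_q$ in $H^{1/2}$. Then, with uniform bounds:*

*(a) the compression of $S''_{\mu,v}(u):H^{1/2}\to H^{-1/2}$ to $\mathcal K_q^\perp$ is invertible;*

*(b) $S''_{\mu,v}(u)$ is coercive on $(i\mathcal N_q)^\perp$.*

**Proof.** By continuity we may take $(\mu,v)=(\mu_0,0)$ and $u=W_q$.

For one bump, (a) is Proposition 3.1(i). In (b), the real part is orthogonal to $Q,V_1,V_2$ and the imaginary part to $\partial_1Q,\partial_2Q,\partial_\mu Q$. Since $n<0$, $L_+$ is non-negative on $Q^\perp$, with the same null vectors as before. Since $m,n\neq0$, the other conditions remove the null vectors of $L_\pm$. Coercivity follows because the potential terms are compact.

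For four bumps, suppose that a normalized sequence $f^r$ violates (a) or (b) as $r\to\infty$. After extraction, write it as the sum of its four weak limits around the sites and a remainder $\tilde f^r$. Up to $o(1)$, the Hessian and its quadratic form split into the four one-bump terms and the term $(\omega-\mu_0)\tilde f^r$. The weak limits inherit the orthogonality conditions, so they vanish. Then $\tilde f^r\to0$, a contradiction. ∎

**Lemma 4.2.** *There is a smooth family $u_q=W_q+z_q$, equivariant under $\Sigma$ and $\Sigma'$, with $z_q\perp\mathcal K_q$, $S'_{\mu,v}(u_q)\in\mathcal K_q$, and $z_q=O(\rho^{0.9})$ in $H^{1/2}$ together with its parameter derivatives. The function $\mathfrak s(q,\mu,v)=S_{\mu,v}(u_q)$ satisfies*
$$
\mathfrak s=4S_{\mu,v}(Q_{\mu,v})+\sum_{i\to j}I(X_j-X_i,\theta_j-\theta_i)+O(\rho^{1.4}), \tag{4.1}
$$
*where $I=O(\rho^{0.9})$. Up to $O(\rho^{1.4})$,*
$$
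I|_{v=0}=-\alpha G_\kappa(X)\cos\theta-\alpha'G_a(X),\qquad
\partial_vI|_{v=0}=\alpha\ell\sin\theta\;\partial_1G_\kappa(X), \tag{4.2}
$$
*with $\alpha=2\mu c_\kappa(F)^2$ and $\alpha'=\mu_0c_a(Q^2)^2$. All error terms may be differentiated any fixed number of times.*

**Proof.** The residual $S'(W_q)$ consists of products of bumps at different sites, so it is $O(\rho^{0.98})$. Lemma 4.1(a) and the contraction principle give a unique $z_q=O(\rho^{0.98})$. Moreover $\mathfrak s=S(W_q)+O(\rho^{1.9})$.

Expanding $S(W_q)$ and using the equation for $Q_j$, each pair contributes
$$
I=-\operatorname{Re}\int U_i\overline{Q_i}Q_j-\tfrac12\int U_i|Q_j|^2 .
$$
The remaining terms either are quadratic in the overlaps $\overline{Q_i}Q_j$ or involve three different sites. Since $|x-X_i|+|x-X_j|+|x-X_k|\ge\frac32r-C$, they are $O(\rho^{1.45})$. So is the contribution of the pair $(3,4)$.

At $v=0$, the two integrals in $I$ equal $e^{i\theta}(\omega-\mu)^{-1}(F*F)(X)$ and $(Y*Q^2*Q^2)(X)$. The first formula in (4.2) follows from (3.2).

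For the second, Proposition 3.1(iv) gives
$$
Q_j=e^{i\theta_j+i\mu vx_1}(Q+ivh+O(v^2))(x-X_j),\qquad
h=-\partial_1(\omega-\mu)^{-1}(F_1+\omega^{-1}F).
$$
The density $|Q_j|^2$ does not change to first order in $v$. The $v$-derivative of the first integral is $e^{i\theta}$ times
$$
-i\big(F*h+(Uh)*Q\big)(X)=i\,\partial_1(\omega-\mu)^{-1}\big[F*(2F_1+\omega^{-1}F)\big](X).
$$
By (3.2) this is $i\alpha\ell\,\partial_1G_\kappa(X)$ up to an admissible error.

Finally, the parameter derivatives of every order of all these quantities are bounded by powers of $r$, and the parameters range over sets of fixed size. The Landau–Kolmogorov interpolation inequality therefore transfers the bounds to derivatives, with an arbitrarily small loss in the exponent of $\rho$. ∎

If $\partial_q\mathfrak s=0$, then $S'(u_q)=0$, because the $\partial_qu_q$ are close to a basis of $\mathcal K_q$. At such a point, $\partial_v\mathfrak s=-P_1(u_q)$.

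### 4.2. Proof of Theorem 2.1

Consider the configurations fixed by $\Sigma$ and $\Sigma'$ with
$$
|X_2-X_1|=r',\quad |X_3-X_2|=r,\quad \theta_2=-\theta_1=\vartheta/2,\quad\theta_3=\theta_4=\pi .
$$
The phase increases by $\vartheta$ along $1\to2$, and by $\pi-\vartheta/2$ along each of the four sides. By symmetric criticality, it suffices to make $\mathfrak s$ stationary in $r,r',\vartheta$ and $v$. We prescribe the value of $r$ and use $\kappa$ as an unknown instead, writing
$$
\delta=a-\kappa=\zeta/r .
$$

Since $\partial_vP_1(Q_{\mu,v})=m$ at $v=0$, the equation $\partial_v\mathfrak s=0$ has a unique small solution $v=O(\rho^{0.9})$, continuous in the other variables. Its effect on the other equations is $O(\rho^{1.8})$. Set
$$
\chi(r)=\frac{\alpha'G_a'(r)}{\alpha G_\kappa'(r)}=\frac{\alpha'}\alpha e^{-\delta r}\frac{1+ar}{1+\kappa r}.
$$
Up to $O(\rho^{0.3})$, the three remaining equations are
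$$
\cos\vartheta=-\chi(r'),\qquad \cos\tfrac\vartheta2=\chi(r),\qquad
\frac{G_\kappa(r')}{G_\kappa(r)}\sin\vartheta=2\sin\tfrac\vartheta2. \tag{4.3}
$$
As $r\to\infty$ they converge, locally uniformly in $(r-r',\vartheta,\zeta)$, to
$$
-\cos\vartheta=\cos\tfrac\vartheta2=\tfrac\varrho2e^{-\zeta},\qquad e^{a(r-r')}\sin\vartheta=2\sin\tfrac\vartheta2 .
$$
This system has the non-degenerate solution
$$
\vartheta=2\pi/3,\qquad \zeta=\log\varrho>0,\qquad r-r'=a^{-1}\log2. \tag{4.4}
$$
By degree theory, the exact equations have, for large $r$, a solution converging to (4.4). Put $\Phi=u_q$. Then $\Phi$ is a critical point of $S_{\mu,v}$ of parity $(+,+)$, and $P_1(\Phi)=0$. The other components of $P(\Phi)$ vanish by reflection symmetry.

It remains to prove that $v\neq0$. Let $\mathcal G=\frac\alpha2G_\kappa(r)$, which is of order $\rho/r$, and let
$$
\mathsf j=2\alpha G_\kappa(r)\sin\tfrac\vartheta2=(2\sqrt3+o(1))\mathcal G,\qquad
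\Xi(r)=\frac{G_\kappa'(r)}{rG_\kappa(r)}=-\frac\kappa r-\frac1{r^2}.
$$
The first component of $X_j-X_i$ is $r'$ for the bond $1\to2$ and $-r'/2$ for each side. By (4.2) and the last equation of (4.3), the equation $\partial_v\mathfrak s=0$ reads
$$
4mv=\ell\,\mathsf j\,r'\big(\Xi(r')-\Xi(r)\big)+O(\rho^{1.4})=-\big(\ell\log2+o(1)\big)\frac{\mathsf j}r .
$$
The right side is not zero.

To prove decay, write $\Phi=(\omega-vD_1-\mu)^{-1}(U_\Phi\Phi)$, where $U_\Phi=Y*|\Phi|^2$ tends to $0$ at infinity. Split $U_\Phi$ into a compactly supported part and a small part. The resulting Neumann series converges both in $L^2$ and with the weights $e^{y\cdot x}$, $|y|\le0.9a$. Iterating the equation shows that $\Phi$ and all its derivatives lie in $\mathcal X_{0.9a}$. The bound on $\|\Phi\|_{H^s}$ follows from the scaling of $Q$, since $\Phi-W_q\to0$ in every $H^s$. ∎

## 5. The linearized flow

In this section we analyse the real-linear operators
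$$
L=S''_{\mu,v}(\Phi),\qquad A=-iL .
$$
The operator $A$ is skew for the symplectic form $(if,g)$. It commutes with $\Sigma$ and anticommutes with $\Sigma'$. Spectral statements refer to its complexification.

The generators of the symmetries are
$$
\Gamma_0=i,\quad\Gamma_1=\partial_1,\quad\Gamma_2=\partial_2,\quad\Gamma_3=x_1\partial_2-x_2\partial_1 .
$$
Applying them to the equation for $\Phi$ gives
$$
A\Gamma_j\Phi=0\quad(j=0,1,2),\qquad A\Gamma_3\Phi=v\,\Gamma_2\Phi. \tag{5.1}
$$
Thus $\mathcal T=\operatorname{span}\{\Gamma_j\Phi\}$ lies in the generalized kernel of $A$. The commutators $[\Gamma_j,\Gamma_k]$ are $0$, $\pm\partial_1$ or $\pm\partial_2$. Since $P(\Phi)=0$, the symplectic form vanishes on $\mathcal T$.

### 5.1. The small eigenvalues

**Proposition 5.1.** *If $a$ is small and $r$ is large, $A$ has a finite-rank spectral projection $\Pi$, with range $\mathcal E$, such that the following hold.*

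*(i) The elements of $\mathcal E$ and their derivatives lie in $\mathcal X_{0.9a}$. On $\ker\Pi=(i\mathcal E)^\perp$, the operator $A$ is invertible and $L$ is coercive in $H^{1/2}$.*

*(ii) The generalized kernel $\mathcal E^0$ has dimension $8$. The non-zero imaginary eigenvalues of $A|_{\mathcal E}$ are simple.*

*(iii) The kernel of $L$ contains no non-zero function of parity $(+,+)$. Its elements of parity $(-,+)$ are the multiples of $\partial_2\Phi$.*

**Proof.** *Step 1: reduction to a matrix.* Differentiating $S'(u_q)\in\mathcal K_q$ at the critical point gives $L\partial_qu_q\in\mathcal K_q$. So $L$ is block diagonal for the splitting
$$
H^{1/2}=\operatorname{span}\{\partial_qu_q\}\oplus\mathcal K_q^\perp .
$$
The first block is $\partial_q^2\mathfrak s$, and the second is uniformly invertible.

Let $\mathsf J$ be the real-linear map $f\mapsto-if$. The eigenvalue equation is $(L+\lambda\mathsf J)f=0$. For $|\lambda|\le\lambda_0$, with $\lambda_0$ small and independent of $r$, eliminate the second block. The Schur complement is the $12\times12$ matrix
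$$
\mathcal S(\lambda)=\partial_q^2\mathfrak s+O(|\lambda|\rho^{0.8})+\lambda^2\big(\mathbf M+O(\rho^{0.8}+|\lambda|)\big), \tag{5.2}
$$
where $\mathbf M$ equals $m$ on positions and $n$ on phases. Indeed, the term linear in $\lambda$ is the symplectic form on the $\partial_qu_q$, which vanishes for a single bump. In the quadratic term, the inverse of the second block is applied to $\mathsf J\partial_qu_q$. Up to $O(\rho^{0.8})$ the result is $\pm iV_j$ or $\partial_\mu Q$ at the corresponding site.

The eigenvalues of $A$ in the disc $|\lambda|\le\lambda_0$ are the zeros of $\det\mathcal S$, with their algebraic multiplicities [GS].

*Step 2: the Hessian of $\mathfrak s$.* We have $\chi'=-\delta\chi(1+o(1))$. Hence (4.3) gives $\vartheta=2\pi/3+O_*(\delta/a)$ and $G_\kappa(r')/G_\kappa(r)=2+O_*(\delta/a)$. It also shows that the derivative of $I$ in the length of each bond is $O(\rho^{1.3})$.

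Let $y\in\mathbb R^8$ and $\phi\in\mathbb R^4$ be variations of the positions and the phases. Let $\dot r_e$ and $\dot\theta_e$ be the resulting first variations of the length and the phase difference of the bond $e$. Put $k_e=2$ for $e=(1\to2)$ and $k_e=1$ for the sides. Differentiating (4.2) twice, we find, up to $O(\rho^{1.3})$,
$$
\partial_q^2\mathfrak s\,[y,\phi]=-\mathcal G\big(\kappa\delta\;y\cdot Ky+2\sqrt3\,\kappa\;y\cdot B\phi+\phi\cdot C\phi\big),
$$
where
$$
\begin{aligned}
y\cdot Ky&=\sum_ek_e\big(1+o(1)\big)\dot r_e^2,\\
y\cdot B\phi&=\sum_ek_e\Big(1+\frac1{ar}+O_*(\delta/a)\Big)\dot r_e\dot\theta_e,\\
\phi\cdot C\phi&=\sum_ek_e\big(1+O_*(\delta/a)\big)\dot\theta_e^2 .
\end{aligned} \tag{5.3}
$$
The form $K$ is uniformly positive modulo rigid motions.

By (5.2), all zeros in the disc satisfy $|\lambda|\le C\mathcal G^{1/2}$, and $\mathcal S^{-1}$ is bounded on $|\lambda|=\lambda_0$. Put $\sigma=n\lambda^2/\mathcal G$, so that $\lambda$ is imaginary exactly when $\sigma\ge0$. By Rouché's theorem there are 24 zeros $\lambda$. Counted with multiplicity, their values of $\sigma$ are within $O(\rho^c)$, for some $c>0$, of the roots of
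$$
\det\begin{pmatrix}\beta\sigma+(\delta/\kappa)K&\sqrt3B\\ \sqrt3B^{T}&C-\sigma\end{pmatrix}=0. \tag{5.4}
$$
Each root $\sigma$ corresponds to two values of $\lambda$.

*Step 3: the roots of (5.4).* The matrix splits according to parity. Three of the four classes contain one phase mode $\phi$ orthogonal to the constants. For it, set $\bar c=\phi\cdot C\phi/|\phi|^2$ and $\bar b=|B\phi|^2/|\phi|^2$. Their limits as $r\to\infty$ are computed directly from (5.3). The last column lists the modes that remain after removing $\phi$ and $B\phi$.

| Parity | $\phi$ | $\bar c$ | $\bar b$ | Remaining modes |
|---|---|---|---|---|
| $(+,+)$ | $(-1,1,0,0)$ | 6 | 12 | one deformation in $\ker B^T$ |
| $(+,-)$ | $(1,1,-1,-1)$ | 4 | 4 | $x_1$-translation, constant phase |
| $(-,-)$ | $(0,0,1,-1)$ | 2 | 4 | rotation |
| $(-,+)$ | none | | | $x_2$-translation, one deformation in $\ker B^T$ |

The four symmetry modes give the root $0$ four times. Each of the two deformations, normalized to a unit vector $y$, gives a root
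$$
\sigma=-\frac{\delta}{\kappa\beta}\,y\cdot Ky\,(1+o(1)).
$$
This is negative and of order $1/r$, because $\zeta>0$.

The other six roots are those of $\sigma^2-\bar c\sigma+3\bar b/\beta$, after a perturbation $O_*(\delta/a)$ of the coefficients. In the limit these quadratics are
$$
\sigma^2-6\sigma+36/\beta,\qquad\sigma^2-4\sigma+12/\beta,\qquad\sigma^2-2\sigma+12/\beta,
$$
with $\beta=\beta(\mu_0)\in(3,12)$. The third has non-real roots and the second has distinct roots. The first has a double root, or a root in common with the second, only if $\beta=4$. So if $\beta(\mu_0)\ne4$, all positive roots of (5.4) are simple and uniformly separated.

Suppose that $\beta(\mu_0)=4$. We compute the next order in the class $(+,+)$. Let $\cos\varsigma=r'/(2r)$. Apart from the factor $1+1/(ar)$, the vector $B\phi$ has length $4-2\cos\varsigma$ at sites 1 and 2, and length $2\sin\varsigma$ at sites 3 and 4. Hence
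$$
\bar b=\Big(1+\frac1{ar}\Big)^2(20-16\cos\varsigma)+O_*(\delta/a)=12+\frac{24+8\log2+O_*(\zeta)}{ar}.
$$
We also have $\bar c=6+O_*(\zeta/ar)$ and $\beta=4+O_*(\zeta/ar)$. By Proposition 3.1(iii), $\zeta$ is small when $a$ is small. The discriminant of the first quadratic is then at most $-1/(ar)$. Its roots are therefore at distance at least $cr^{-1/2}$ from the real axis.

In either case, eight eigenvalues of $A$ correspond to the root $\sigma=0$, and every other imaginary eigenvalue in the disc is simple. The space $\mathcal E^0$ is symplectic and contains the four-dimensional isotropic space $\mathcal T$, so $\dim\mathcal E^0\ge8$. Those eight eigenvalues are thus exactly zero, which proves (ii).

The kernel of $L$ corresponds to that of $\partial_q^2\mathfrak s$. The non-zero roots found above are at least $c/r$ in modulus, so the table also proves (iii).

*Step 4: the complement.* Let $\Pi$ be the Riesz projection for the circle $|\lambda|=\lambda_0$. It has rank 24, and $\ker\Pi=(i\mathcal E)^\perp$ because $A$ is skew for the symplectic form.

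On $\mathcal N_q$, the operator $A$ agrees up to $o(1)$ with a bounded nilpotent map of $\mathcal N_q$. The resolvent is uniformly bounded on the circle, so $\Pi f=f+o(1)$ for normalized $f\in\mathcal N_q$. The dimensions agree, hence $\mathcal E$ is $o(1)$-close to $\mathcal N_q$. Lemma 4.1(b) gives the coercivity.

Finally, let $A_0=-i(\omega-\mu-vD_1)$. Then
$$
(A-A_0)f=iU_\Phi f+2i\,\Phi\;Y*\operatorname{Re}(\bar\Phi f) \tag{5.5}
$$
has exponentially decaying coefficients. Also $(A_0-\lambda)^{-1}$ is bounded on $\mathcal X_{0.9a}$ for small $\lambda$, and gains one derivative. Induction along Jordan chains gives the decay and regularity in (i). ∎

We now fix $r$, and hence $\Phi$.

### 5.2. The generalized kernel

Write $\mathcal E=\mathcal E^0\oplus\mathcal E^+\oplus\mathcal E^-\oplus\mathcal E^{\rm im}$. The last three spaces belong to the eigenvalues with positive real part, with negative real part, and on $i\mathbb R\setminus\{0\}$. By Proposition 5.1(ii), they carry Euclidean structures in which $A$ is respectively positive definite, negative definite and skew.

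Define
$$
p_j(u)=(-i\Gamma_j\Phi,u),\qquad j=0,1,2,3 .
$$
These are the linearized mass, momentum and angular momentum. They vanish on $\mathcal T$, on $\mathcal E^\pm$, on $\mathcal E^{\rm im}$ and on $\ker\Pi$, and they are coordinates on $\mathcal E^0/\mathcal T$. By (5.1),
$$
p_j(Au)=0\quad(j\le2),\qquad p_3(Au)=-v\,p_2(u). \tag{5.6}
$$
Choose $y_j\in\mathcal E^0$ with $p_k(y_j)=\delta_{jk}$ and with the parity of $i\Gamma_j\Phi$. We use the $y_j$ as a complement of $\mathcal T$ in $\mathcal E^0$.

**Lemma 5.2.** *There is $\iota\ne0$ such that $Ay_3=-\iota\,\Gamma_3\Phi$. For $j\le2$, $Ay_j$ has no component along $\Gamma_3\Phi$.*

**Proof.** The vectors $y_0,\dots,y_3$ have parities $(+,+),(+,+),(-,-),(-,+)$, and $A$ reverses the second sign. Since $\Gamma_3\Phi$ has parity $(-,-)$, the second claim follows.

The vector $Ay_3$ is a combination of $\Gamma_3\Phi$ and $y_2$, and $p_2(Ay_3)=0$. So $Ay_3=-\iota\Gamma_3\Phi$ for some $\iota$. If $\iota=0$, Proposition 5.1(iii) would give $y_3\in\mathcal T$, which is false. ∎

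## 6. Solutions without asymptotic velocity

In this section we prove Theorem 2.2 and its consequences. It suffices to take $s=k+\frac12$ with an integer $k\ge2$. Constants depend on $\Phi$ and $k$. Those that also depend on the wave packet $\varphi$ are written $C_\varphi$.

### 6.1. A wave packet

For a function $f$, define the local norm and the force
$$
|f|_{\rm loc}=\big\|e^{-\frac34a\langle x\rangle}f\big\|_{H^{k+1}},\qquad
\mathcal F(f)=\tfrac12\int\nabla U_\Phi\,|f|^2 .
$$
For a free wave $\varphi(\tau)=e^{-i\tau\omega}\varphi(0)$, put $\tilde\varphi(\tau)=\varphi(\tau,\cdot+v\tau e_1)$ and
$$
\sigma_\varphi=\sup_\tau|\tilde\varphi(\tau)|_{\rm loc}+\int_{\mathbb R}|\tilde\varphi(\tau)|_{\rm loc}\,d\tau,\qquad
f_\varphi=\int_{\mathbb R}e_2\cdot\mathcal F(\tilde\varphi(\tau))\,d\tau .
$$
The disturbance of the star is measured by $\sigma_\varphi$, and the momentum transfer by $f_\varphi$.

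**Lemma 6.1.** *There are Schwartz free waves $\varphi$ with $f_\varphi\ne0$ and $\sigma_\varphi^2/|f_\varphi|$ arbitrarily small. They and their derivatives are $O(\langle\tau\rangle^{-3/2})$ in $L^\infty$, and $O(\langle\tau\rangle^{-\infty})$ on $\{|x|\le|\tau|/2\}$.*

**Proof.** Take $b$ large and define $\Lambda$ by $\Lambda^{k+1}=e^{ab/20}$. Let
$$
\hat\varphi(0,\xi)=\Lambda^{-3/4}\chi_0\big((\xi-\Lambda e_1)/\sqrt\Lambda\big)e^{-ib\xi_2},
$$
where $\chi_0\in C_c^\infty$ is radial with $\|\chi_0\|_2=1$. The $L^\infty$ bound is the usual dispersive estimate [BFG, Appendix B].

The group velocities are within $C\Lambda^{-1/2}$ of $e_1$. Put $y=x-be_2-\tau e_1$. Outside the tube $|y|\le1+2C\Lambda^{-1/2}|\tau|$, non-stationary phase shows that all derivatives of $\varphi$ are $O\big((\Lambda\langle\tau\rangle\langle y\rangle)^{-\infty}\big)$. This proves the last claim, and it makes the region outside the tube negligible below.

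In the moving frame, points of the tube satisfy $|x|\ge0.99\max(b,0.9|\tau|)$. Since $\|\varphi\|_{H^{k+1}}\le Ce^{ab/20}$, we get $\sigma_\varphi\le e^{-2ab/3}$ for large $b$.

Next, $-\partial_2U_\Phi=(-\partial_2Y)*|\Phi|^2$, and $-\partial_2Y(x)$ has the sign of $x_2$. For $|\tau|\le4b$ the tube lies in $\{x_2\ge b-2\}$. There the decay of $\Phi$ gives $-\partial_2U_\Phi\ge-Ce^{-1.7ab}$. For $|\tau|\le1$ we have the better bound $-\partial_2U_\Phi\ge ce^{-ab}/b$ on the tube. Times $|\tau|>4b$ contribute $O(e^{-2ab})$.

Therefore $-f_\varphi\ge ce^{-ab}/b$, and $\sigma_\varphi^2/|f_\varphi|\to0$ as $b\to\infty$. ∎

### 6.2. Modulation

Let $\psi$ be a solution with Schwartz data, close in $H^s$ to the orbit of $\Phi$. Let $g$ be a small Schwartz free wave. By the implicit function theorem we can write
$$
\psi=T_{\mathbf g}(\Phi+u),\qquad \mathbf g(t)=(X,\theta,\gamma),
$$
where $u$ has no component in $\mathcal T$. Put
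$$
\tilde g=T_{\mathbf g}^{-1}g,\quad\eta=u-\tilde g,\quad z=(1-\Pi)\eta,\quad
\mathsf m=(\dot\gamma-\mu,\ \mathsf R_{-\theta}\dot X-ve_1,\ \dot\theta)\in\mathbb R^4 .
$$
The equations are
$$
\partial_tu=Au+N(u)+\mathsf m\cdot\Gamma(\Phi+u), \tag{6.1}
$$
$$
\partial_t\eta=A\eta+(A-A_0)\tilde g+N(u)+\mathsf m\cdot\Gamma(\Phi+\eta), \tag{6.2}
$$
where
$$
N(u)=i(Y*|u|^2)(\Phi+u)+2i\,u\;Y*\operatorname{Re}(\bar\Phi u).
$$
Regularity and the weight $\langle x\rangle$ are propagated by the flow, which justifies the computations below.

Write $u^\pm$ and $u^{\rm im}$ for the components of $u$ in $\mathcal E^\pm$ and $\mathcal E^{\rm im}$. Write $p_j=p_j(u)$, $p=(p_1,p_2)$ and $\mathcal F=\mathcal F(\tilde g)$. Set
$$
d=\|g\|_{W^{k+1,\infty}},\qquad l=|\tilde g|_{\rm loc},\qquad \mathsf e=\|\eta\|_{H^s}+d,\qquad \mathfrak q(z)=(LA^kz,A^kz).
$$
By Proposition 5.1(i) and ellipticity, $\mathfrak q^{1/2}$ is equivalent to the $H^s$ norm on $\ker\Pi$.

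**Lemma 6.2.** *We have*
$$
\|\eta\|_{H^s}\lesssim\mathfrak q(z)^{1/2}+|\Pi u|+l,\qquad |\mathsf m|\lesssim\|\eta\|_{H^s}+l+\mathsf e^2, \tag{6.3}
$$
$$
\Big|\frac d{dt}\mathfrak q(z)^{1/2}\Big|\lesssim l+\mathsf e^2, \tag{6.4}
$$
$$
\sum_{\bullet\in\{+,-,{\rm im}\}}|\dot u^\bullet-Au^\bullet|+|\dot p_0|+|\dot p_3+vp_2|+|\dot\theta-\iota p_3|\lesssim\mathsf e^2, \tag{6.5}
$$
$$
\Big|\frac d{dt}\mathsf R_\theta\big(p+P(\eta)\big)+\mathsf R_\theta\mathcal F\Big|\lesssim l\|\eta\|_{H^s}+l^2+d\,\mathsf e^2+d^2\|g\|_{H^1}\|u\|_2. \tag{6.6}
$$

**Proof.** The space $H^s+W^{k+1,\infty}$ is an algebra, $H^s$ is an ideal in it, and $Y\in L^1$. Hence $\|N(u)\|_{H^s}\lesssim\mathsf e^2$. By the decay of $\Phi$ and of the elements of $\mathcal E$,
$$
\|(A-A_0)\tilde g\|_{H^s}+|\Pi\tilde g|\lesssim l\lesssim d .
$$
Since $\eta=z+\Pi u-\Pi\tilde g$, the first bound in (6.3) follows.

Project (6.1) on $\mathcal E$, moving $\Gamma$ onto the test functions. The $\mathcal T$-component gives $|\mathsf m|\lesssim|\Pi u|+\mathsf e^2$, which completes (6.3). By Lemma 5.2 it also gives $\dot\theta=\iota p_3+O(\mathsf e^2)$. The other components, with (5.6), give the rest of (6.5).

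By (6.2), $\partial_tz=Az+\mathsf m\cdot\Gamma z+O_{H^s}(l+\mathsf e^2)$, because $[\Pi,\Gamma_j]$ is bounded. The term $Az$ does not change $\mathfrak q$. The $\Gamma_j$ are skew, and $[\Gamma_j,L]$ and $[\Gamma_j,A]$ have order at most one. So $\mathsf m\cdot\Gamma z$ contributes $O(|\mathsf m|\|z\|_{H^s}^2)$ to the derivative of $\mathfrak q$. This proves (6.4).

For (6.6), use $P(\Phi)=0$ to write
$$
P(\psi)=\mathsf R_\theta\big(p+P(\eta)\big)+(Dg,T_{\mathbf g}\eta)+P(g).
$$
Both $P(\psi)$ and $P(g)$ are constant. By (6.2),
$$
\frac d{dt}(Dg,T_{\mathbf g}\eta)=\mathsf R_\theta\big(D\tilde g,\ (A-A_0)(\tilde g+\eta)+\mathsf m\cdot\Gamma\Phi+N(u)\big).
$$
By (5.5), the term containing $\tilde g$ twice is $\mathcal F+O(l^2)$. The terms with $\eta$ and $\mathsf m$ are $O(l\|\eta\|_{H^s}+l|\mathsf m|)$. The quadratic part of $N$ is $O(\mathsf e^2)$ in $L^1$, so it contributes $O(d\,\mathsf e^2)$. In the cubic part, use $|u|^2\le2|\eta|^2+2|\tilde g|^2$ inside the convolution. This gives the bound $O(d\,\mathsf e^3+d^2\|g\|_{H^1}\|u\|_2)$. ∎

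### 6.3. Construction on a finite time interval

Fix $\varphi$ as in Lemma 6.1. Let $t_j=2^j$, $T_0=t_{j_0}$ and $T=t_{J+1}$. We consider free waves
$$
g(t)=\varepsilon\sum_{j=j_0}^Jt_j^{-1}\,T_{(X_j,\theta_j,0)}\,\varphi(t-t_j). \tag{6.7}
$$
Whatever the parameters, Lemma 6.1 gives
$$
\|g\|_{H^s}+t\,d(t)+\int_{T_0}^\infty d\le C_\varphi\varepsilon,\qquad
\int_t^\infty\Big(1+\log\frac\tau t\Big)d(\tau)^2\,d\tau\le\frac{C_\varphi\varepsilon^2}{t^2}. \tag{6.8}
$$
We solve (1.1) backward in time from
$$
\psi_T=\Phi+(1-\Pi)g(T)+\varepsilon^{3/2}T^{-1}\mathsf h,\qquad \mathsf h\in\mathcal E^-,\quad|\mathsf h|\le1. \tag{6.9}
$$
At time $T$, the quantities $\mathbf g$, $z$, $p_j$, $u^+$ and $u^{\rm im}$ all vanish.

The next lemma controls the unstable modes and aims every packet at the star.

**Lemma 6.3.** *Let $\varepsilon$ be small and $T_0$ large, depending on $\varphi$. For every $J\ge j_0$, one can choose $\mathsf h$ and $(X_j,\theta_j)$ so that $(X_j,\theta_j)=(X(t_j),\theta(t_j))$ for all $j$ and, on $[T_0,T]$,*
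$$
\mathsf e\le C_\varphi\varepsilon/t,\qquad|\Pi u|\le C_\varphi\varepsilon^{3/2}/t. \tag{6.10}
$$

**Proof.** Let the parameters range over the compact convex set
$$
|\mathsf h|\le1,\qquad|\theta_j|\le T,\qquad|X_{j+1}-X_j|\le t_j/100,\qquad X_{J+1}:=0 .
$$
Let $t^*$ be the largest time in $[T_0,T]$ at which one of the quantities
$$
\varepsilon^{-3/2}\,t\,|u^-(t)|,\qquad\sum_j(t_j-t)_+|X(t_j)-X_j| \tag{6.11}
$$
equals $1$. Put $t^*=T_0$ if there is no such time.

*Step 1: (6.10) holds on $[t^*,T]$.* Assume that $\mathsf e\le C_1\varepsilon/t$ on a final subinterval of $[t^*,T]$. Then $|\dot X|\le1/100$ and $|\dot\theta|\le1$ there.

Let $\tau\in[t_i,t_{i+1}]$ belong to this subinterval. Either $T\le4\tau$, and $X(T)=X_{J+1}$; or the second condition in (6.11) gives $|X(t_{i+2})-X_{i+2}|\le1$. In both cases, $|X(\tau)-X_j|\le\tau/10$ for all $j\le i$.

By Lemma 6.1, the packets with $t_j\le\tau/2$ therefore contribute at most $C_\varphi\varepsilon\tau^{-3}$ to $l(\tau)$. For the other packets we use the dispersive bound, which is integrable in time. Thus
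$$
\int_t^Tl\le C_\varphi\varepsilon/t .
$$
Now integrate Lemma 6.2 from $T$, using (6.8).

- From (6.4), $\|z\|_{H^s}\le C_\varphi\varepsilon/t+CC_1^2\varepsilon^2/t$.
- From (6.6) and $|\mathcal F|\lesssim d^2$, $|p|\le C(\varphi,C_1)\varepsilon^2/t^2$.
- From (6.5), $|p_0|+|p_3|+|u^+|+|u^{\rm im}|\le C(\varphi,C_1)\varepsilon^2/t$.

Also $|u^-|\le\varepsilon^{3/2}/t$ by the definition of $t^*$. Hence (6.3) gives
$$
\mathsf e\le C_\varphi\varepsilon/t+C(\varphi,C_1)\varepsilon^{3/2}/t .
$$
Taking $C_1$ large and then $\varepsilon$ small closes the bootstrap. In particular the modulation exists on $[t^*,T]$ and slightly beyond.

*Step 2: $t^*$ is continuous in the parameters.* When the first quantity in (6.11) equals $1$, (6.5) gives
$$
\frac d{dt}\big(t^2|u^-|^2\big)\le t^2|u^-|\Big(\frac2t|u^-|-c|u^-|+C\mathsf e^2\Big)<0
$$
for large $T_0$. The second quantity is strictly decreasing in $t$ wherever it is positive. Both therefore cross the value $1$ strictly, and $t^*$ is continuous.

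*Step 3: a fixed point.* Let $\mathsf u=\varepsilon^{-3/2}t^*u^-(t^*)$. Consider the map that replaces $\mathsf h$ by the radial projection of $\mathsf h-\mathsf u$ onto the unit ball, and replaces $(X_j,\theta_j)$ by $(X,\theta)(\max(t_j,t^*))$. It maps the parameter set continuously into itself. By Brouwer's theorem it has a fixed point.

If $|\mathsf h|=1$ there, then $t^*=T$ and $\mathsf u=\mathsf h$, which forces $\mathsf h=0$. So $|\mathsf h|<1$, and hence $\mathsf u=0$. Both quantities in (6.11) then vanish at $t^*$. Therefore $t^*=T_0$, and the lemma follows. ∎

### 6.4. The rate of turning

**Lemma 6.4.** *One can choose $\varphi$ so that, for small $\varepsilon$ and large $T_0$, the solutions of Lemma 6.3 satisfy*
$$
0.6\le\frac{t\,\dot\theta(t)}{\iota vf_\varphi\varepsilon^2}\le0.8,\qquad T_0\le t\le T/100 .
$$

**Proof.** Here $o(1)$ tends to zero as $\varepsilon\to0$ and $T_0\to\infty$, with $\varphi$ fixed, uniformly in $T$.

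Let $l^{(j)}(\tau)$ and $\mathcal F^{(j)}(\tau)$ be the values of $l$ and $\mathcal F$ at time $t_j+\tau$ for the single wave $T_{(X_j,\theta_j,0)}\varphi(t-t_j)$. Since $|X(t)-X_j|\le|t-t_j|/100$, Lemma 6.1 gives
$$
l^{(j)}\le C_\varphi\langle\tau\rangle^{-3},\qquad|\mathcal F^{(j)}|\le C_\varphi\langle\tau\rangle^{-6}.
$$
Since $|\mathsf m|\le C_\varphi/t$, this wave, seen in the frame of the star, converges to $\tilde\varphi(\tau)$ up to a phase as $t_j\to\infty$. The convergence is locally uniform in $\tau$. By dominated convergence,
$$
l(t)+\int_t^Tl\le C\sigma_\varphi\varepsilon/t .
$$
The constant $C$ is now independent of $\varphi$. From (6.3), (6.4) and (6.10) we obtain
$$
\|\eta\|_{H^s}\le C(\sigma_\varphi+o(1))\,\varepsilon/t .
$$

Insert these bounds in (6.6). Since $|\theta(\tau)-\theta(t)|\le C_\varphi\varepsilon\log(\tau/t)$, (6.8) allows us to drop the rotations. We get
$$
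p_2(t)=\int_t^Te_2\cdot\mathcal F\,d\tau+O\big((\sigma_\varphi^2+o(1))\,\varepsilon^2t^{-2}\big).
$$
Also $\int_t^T\mathsf e^2\le C(\sigma_\varphi^2+o(1))\varepsilon^2/t$, by (6.8). Hence (6.5) yields
$$
\dot\theta(t)=\iota v\int_t^T(\tau-t)\,e_2\cdot\mathcal F\,d\tau+O\big((\sigma_\varphi^2+o(1))\,\varepsilon^2t^{-1}\big).
$$

In $\mathcal F(\tau)$, the cross terms between different packets are at most $C_\varphi\varepsilon^2\tau^{-4}$. For the diagonal terms we use dominated convergence again. This gives
$$
\int_t^T(\tau-t)\,e_2\cdot\mathcal F\,d\tau=\varepsilon^2f_\varphi\sum_{j\le J}\frac{(t_j-t)_+}{t_j^2}+o(1)\frac{\varepsilon^2}t .
$$
If $t_{i-1}\le t\le t_i$ and $y=t/t_i$, then
$$
t\sum_{j\ge i}\frac{t_j-t}{t_j^2}=2y-\tfrac43y^2\in\big[\tfrac23,\tfrac34\big].
$$
The terms with $j>J$ contribute at most $2t/T\le0.02$. To conclude, first choose $\sigma_\varphi^2/|f_\varphi|$ small by Lemma 6.1, and then take $\varepsilon$ small and $T_0$ large. ∎

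### 6.5. Proofs of the main results

**Proof of Theorem 2.2.** Given a small $\Omega$, define $\varepsilon$ by $\Omega=|\iota vf_\varphi|\varepsilon^2$. Apply a symmetry to each solution of Lemma 6.3 so that $\mathbf g(T_0)=0$, and let $J\to\infty$.

Along a subsequence, the uniformly Lipschitz functions $\mathbf g$ converge locally uniformly. The waves (6.7) then converge in every Sobolev space to a free wave $e^{-it\omega}\psi_+$. The solutions are bounded in $H^s$, so a further subsequence converges weakly in $H^s$ and locally uniformly in space and time. Since $Y\in L^1$, the limit $\psi$ solves (1.1). By Duhamel's formula it is continuous in $H^s$, and it is global because its mass is small.

The bounds of Lemmas 6.3 and 6.4 pass to the limit. Together with (6.3), they give (2.1) and (2.2), after applying $\Sigma$ if $\iota vf_\varphi<0$. We now take $T_0$ as the origin of time. Then $\|\psi_0-\Phi\|_{H^s}\le C\varepsilon$, and (2.1)–(2.2) still hold for large $t$.

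It remains to prove the weighted bound. In (6.7), the packets with $t_j\ge t$ have total norm $O(1/t)$, and the others are $O(t^{-\infty})$ outside $\{|x|\le3t\}$. With (2.1), this gives $\|\mathbf 1_{|x|>3t}\psi_t\|_2\le C/t$.

The propagator $\mathcal U(t,0)$ of $\omega+w*|\psi_t|^2$ satisfies the maximal velocity estimate of [BFG, Section 7.2]:
$$
\|\mathbf 1_Z\,\mathcal U(t,0)\mathbf 1_{Z'}\|\le Ce^{t-\operatorname{dist}(Z,Z')}\langle\operatorname{dist}(Z,Z')\rangle^3 .
$$
Taking adjoints, we obtain $\|\mathbf 1_{|x|>5t}\psi_0\|_2\le C/t$ for large $t$. Hence $\langle x\rangle^\sigma\psi_0\in L^2$ for $\sigma<1$. ∎

**Proof of Corollary 2.3.** Identify the plane with $\mathbb C$. Integrating by parts in (2.2),
$$
X(t)=vte^{i\theta(t)}-iv\int_1^t\tau\dot\theta\,e^{i\theta}\,d\tau+O(\log t),
$$
which proves the first claim. Note that $\theta(t)\to\infty$.

Translates of a free wave converge weakly to zero as $t\to\infty$, uniformly in the translation. So (2.1) and the asymptotics of the free flow give
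$$
\int F\,d\nu_t=\|\Phi\|_2^2\,F(X(t)/t)+\int F(\xi/\langle\xi\rangle)\,|\hat\psi_+(\xi)|^2\,d\xi+o(1).
$$
Since $X(t)/t$ is bounded and has no limit, $\nu_t$ has no weak limit.

If (1.3) held, the weak limits of translates of $\psi_t$ would form a finite set modulo translations and phases. But by (2.1) every $T_{(0,\theta,0)}\Phi$ is such a limit. These profiles are pairwise inequivalent for $\theta\in[0,2\pi)$, because they travel in different directions. ∎

**Proof of Proposition 2.4.** Keep $\mu$ fixed, and solve $S'_{\mu,v}(\Phi)=0$, $P_1(\Phi)=0$ for $(\Phi,v)$ in the class of parity $(+,+)$. The operator $L$ is invertible on this class, by Proposition 5.1(iii).

In the block decomposition of Section 5.1, the first block has an inverse of size $O(r/\mathcal G)$ on this class, and $(D_1\Phi,\partial_qu_q)=O(\rho^{0.8})$. Hence $(D_1\Phi,L^{-1}D_1\Phi)=4m+o(1)$, which is non-zero for the large $r$ that we fixed. The implicit function theorem gives, for small $w'$, a travelling wave with $P=0$ and $v\ne0$.

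The operator $A$ changes by a small bounded operator. So coercivity on $\ker\Pi$ persists, simple eigenvalues stay simple, and eigenvalues off the imaginary axis stay off it. The eigenvalue $0$ keeps multiplicity $8$, because $\mathcal T$ is still isotropic. The number $\iota$ stays non-zero by continuity.

The decay estimates are unchanged. In Lemma 6.1, $w'$ adds only $O(e^{-1.7a|x|})$ to $\nabla U_\Phi$. The rest of Section 6 applies without change. ∎
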